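# Revealing contextuality in almost all qutrit states with twelve fixed measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Contextuality rules out descriptions of a quantum system in which measurements reveal pre-assigned values. A known nine-ray test reveals it in every qutrit state except the maximally mixed one, but only if the measurement basis is adapted to the state. With a fixed basis it detects half of the states. Here we give twelve fixed rays that detect all but an arbitrarily small fraction of the states of every spectrum other than the maximally mixed one. We prove that eleven rays cannot do this. More precisely, we find for every $n$ the supremum of the fraction of nearly maximally mixed states detected by $n$ fixed rays. It is $0$ for $n\le8$, $1/2$ for $n=9,10$, about $0.797$ for $n=11$, and $1$ from $n=12$ on.

## Introduction

A classical observable has a value whether or not it is measured, and whatever is measured alongside it. Kochen and Specker showed that this fails for a three-level quantum system [1]. How many measurements are needed to see the failure depends on how many states the test must cover.

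The five-ray inequality of Klyachko, Can, Binicioğlu and Shumovsky [2] requires a sufficiently pure state. The thirteen rays of Yu and Oh [3] work for every state, and no smaller set of rays does [4,5]. Between these lies the nine-ray inequality of Kurzyński and Kaszlikowski [6], studied further in Ref. [7]. It is violated by every state except $\mathbb 1/3$ once the rays have been aligned with that state.

Thompson, Pisarczyk, Kurzyński and Kaszlikowski proposed a photonic implementation of the nine-ray test [8]. They found numerically that, in a fixed basis, it detects 49.98% of states in the Hilbert–Schmidt measure. To our knowledge, every test known to detect nearly all qutrit states in a fixed basis uses at least thirteen rays.

This paper determines the number of rays that this task needs. Twelve suffice to bring the detected fraction arbitrarily close to 100%, and twelve are necessary. The same analysis shows that nine is the minimum for the basis-adapted task of Refs. [6,8].

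## Results

Consider $n$ distinct rays $|i\rangle$ in $\mathbb C^3$, with projectors $\Pi_i$ and observables $A_i=1-2\Pi_i$. Two observables are compatible exactly when their rays are orthogonal. The graph $G$ joins such pairs.

A non-contextual assignment is specified by the set of rays that click. This set contains no two adjacent vertices and meets every triangle of $G$. We call such a set a *valuation*.

The numbers $p_i=\operatorname{tr}\rho\Pi_i$ determine the statistics of every context. A joint distribution for all outcomes [9] therefore exists exactly when $p$ is a mixture of valuations. Otherwise we call $\rho$ contextual for these rays.

The graph of Refs. [6,8], which we call $K$, has triangles $\{1,2,3\}$ and $\{4,7,8\}$ and the further edges $14,25,57,36,68,59,69$. Their inequality is equivalent to

$$p_5+p_6+p_9\le1. \tag{1}$$

For their rays, $\Pi_5+\Pi_6+\Pi_9-1$ has eigenvalues $\pm1/3$ and $0$, so it is unitarily equivalent to its negative. The fraction of states violating (1) is thus exactly one half.

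For $t>0$, consider the twelve rays along

$$
\begin{aligned}
|1\rangle&\propto(1,0,0), & |2\rangle&\propto(0,1,t), & |3\rangle&\propto(0,-t,1),\\
|4\rangle&\propto(0,1,0), & |5\rangle&\propto(t,t,-1), & |6\rangle&\propto(1,1,t),\\
|7\rangle&\propto(1,0,t), & |8\rangle&\propto(-t,0,1), & |9\rangle&\propto(1,-1,0),\\
|10\rangle&\propto(0,0,1), & |11\rangle&\propto(1,-t^2,t), & |12\rangle&\propto(-t^2,1,t).
\end{aligned}\tag{2}
$$

The first nine have the graph $K$. Ray 10 is orthogonal to 1, 4 and 9. Ray 11 is orthogonal to 2 and 8, and ray 12 to 3 and 7. Every non-contextual model obeys (1) and

$$p_2+p_8+p_{11}+p_5+p_6+p_9\le2, \tag{3}$$

$$p_3+p_7+p_{12}+p_5+p_6+p_9\le2. \tag{4}$$

**Theorem 1.** *Let $0<t\le1$, let $\rho\ne\mathbb 1/3$, and let $R$ be a Haar-random unitary. For the rays (2), the probability that $R\rho R^\dagger$ satisfies all of (1), (3) and (4) is at most*

$$0.28\,t+1.5\,t^2 .$$

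The bound does not depend on the spectrum. It therefore applies to pure states, to the Hilbert–Schmidt measure, and to states arbitrarily close to $\mathbb 1/3$. For example, $t=0.03$ detects more than 99% of the states of every such spectrum.

To compare with smaller sets, define the *coverage* of a set of rays as the fraction of contextual states in a Hilbert–Schmidt ball around $\mathbb 1/3$, in the limit of zero radius. Let $C_n$ be the supremum of the coverage over all sets of $n$ rays.

**Theorem 2.** *The values of $C_n$ are:*

| $n$ | $\le8$ | $9,\ 10$ | $11$ | $\ge12$ |
|---|---|---|---|---|
| $C_n$ | $0$ | $\frac12$ | $\frac34+\frac1{2\pi}\arcsin\frac1{\sqrt{12}}\approx0.797$ | $1$ |

*For $n\le11$ the limit is reached at a positive radius that does not depend on the rays. A set of at most nine rays has a whole ball of non-contextual states around $\mathbb 1/3$ unless its graph is $K$.*

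The upper bounds cover complex rays and all non-contextuality inequalities. They have two consequences:

- Every set of at most eleven rays misses a Hilbert–Schmidt volume of states that is bounded below by an absolute positive constant.
- Even with a basis adapted to the state, nine rays are needed to detect all states other than $\mathbb 1/3$. The graph $K$ is the only nine-ray graph that can do so.

### Experimental design

The rays (2) are real, so they can be measured with the half wave plates and polarizing beam splitters of Ref. [8]. There are fourteen maximal contexts: three triangles and eleven further edges. The Yu–Oh set has sixteen. All three inequalities are evaluated on the same data, and the settings do not depend on the source.

The rules defining a valuation need not be assumed. Subtract from each left-hand side four times the sum of the probabilities of a double click on each edge and of no click on each triangle. The inequalities then hold for arbitrary assignments of zeros and ones, and the ideal quantum values are unchanged.

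## Discussion

At $t=1$ the rays (2) are the Yu–Oh rays with $(1,1,0)$ deleted. The full Yu–Oh configuration is rigid [10], but the deletion frees the parameter $t$. As $t\to0$, the operators in (3) and (4) become opposite to leading order, so nearly every state violates one of the two inequalities.

The wider coverage has a price. The maximal violations are of order $t$, so the required precision grows as the undetected fraction shrinks. We claim no improvement in detection efficiency. We also do not know whether a single set of twelve rays can miss only a set of measure zero.

The graph $K$ without vertex 9 is the Kochen–Specker "bug" [1]. Cabello, Portillo, Solís and Svozil showed by computer that it is the smallest qutrit configuration in which one ray excludes a non-orthogonal ray [11]. The Lemma below extends their result to graphs with ten vertices. The importance of the maximally mixed state for questions of this kind was emphasized in Refs. [4,12].

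## Methods

### Derivation of the inequalities

If a valuation contained 5 and 6, it would omit 2, 3, 7 and 8. It would then contain the adjacent vertices 1 and 4, which is impossible. Since 9 is adjacent to both 5 and 6, inequality (1) follows.

If a valuation contains 2 and 8, it omits 1 and 4, so it contains 10. It therefore omits 5, 6, 9 and 11, and the left side of (3) equals 2. Any other valuation contains at most one of 2, 8, 11, and then (3) follows from (1). The proof of (4) is the same.

### The fraction of undetected states

Put

$$W=\Pi_5+\Pi_6+\Pi_9-1,\quad U=\Pi_2+\Pi_8+\Pi_{11}-1,\quad V=\Pi_3+\Pi_7+\Pi_{12}-1 .$$

The three inequalities say that $W$, $W+U$ and $W+V$ have non-positive expectation values.

Let $|s\rangle=(1,1,0)/\sqrt2$, $N=1+t^2+t^4$ and $M=2N+3t^2$. Expanding in the orthonormal basis $|9\rangle,|s\rangle,|10\rangle$ gives

$$
\begin{aligned}
MW&=3t^2\big(|s\rangle\langle s|-\Pi_{10}\big)-\sqrt2\,t(1-t^2)\big(|s\rangle\langle10|+\text{h.c.}\big),\\
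N(U+V)&=t^2\big(\Pi_9-3|s\rangle\langle s|+2\Pi_{10}\big)+\sqrt2\,t(1-t^2)\big(|s\rangle\langle10|+\text{h.c.}\big),\\
N(U-V)&=|9\rangle\langle\beta|+\text{h.c.},
\end{aligned}
$$

where

$$|\beta\rangle=\frac{t}{1+t^2}\Big[t(1-t^2)|s\rangle-\sqrt2(1+t^4)|10\rangle\Big].$$

Adding the first two lines,

$$N(U+V)+MW=t^2(\Pi_9-\Pi_{10}). \tag{5}$$

Hence $2N(W+U)+3t^2W=t^2(\Pi_9-\Pi_{10})+N(U-V)$, and the same holds with $U$ and $V$ exchanged. A state satisfying all three inequalities therefore obeys

$$\big|2\operatorname{Re}\langle9|\rho|\beta\rangle\big|\le t^2(p_{10}-p_9). \tag{6}$$

Let $|b\rangle=|\beta\rangle/\|\beta\|$ and $\delta=t^2/\|\beta\|$. For $t\le1$,

$$|\langle s|b\rangle|\le\delta\le\frac{t(1+t^2)}{\sqrt2(1+t^4)}\le\frac{1+\sqrt2}{2\sqrt2}\,t<0.854\,t .$$

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\rho$, and let $\Delta=\lambda_1-\lambda_3>0$. The operator $\Pi_{10}-|b\rangle\langle b|$ has eigenvalues $\pm|\langle s|b\rangle|$ and $0$, so its expectation value is at most $\delta\Delta$. With $X=2\operatorname{Re}\langle9|\rho|b\rangle$ and $Z=\langle b|\rho|b\rangle-p_9$, inequality (6) implies

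$$|X|-\delta Z\le\delta^2\Delta . \tag{7}$$

Now replace $\rho$ by $R\rho R^\dagger$. The numbers $X$ and $Z$ are two components of the Bloch vector of the $2\times2$ block on $|9\rangle,|b\rangle$. The length $\gamma$ of this vector is the eigenvalue gap of the block. Given $\gamma$, its direction is uniform.

The wedge $|X|\le\delta Z$ has probability $(\arctan\delta)/\pi$. The rest of the region (7) lies in the two slabs $0<\pm X-\delta Z\le\delta^2\Delta$. A coordinate on a sphere is uniformly distributed, so each slab has conditional probability at most $\delta^2\Delta/(2\gamma)$. Thus

$$\Pr[(7)]\le\delta/\pi+\delta^2\Delta\,\mathbb E[1/\gamma].$$

The remaining average follows from the standard eigenvalue law for such a block, which we recall. Its characteristic polynomial is $\sum_i x_i\prod_{j\ne i}(\mu-\lambda_j)$. Here the $x_i$ are the squared overlaps of the block's normal vector with the eigenvectors, and they are uniform on the simplex.

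For distinct $\lambda_i$, the sum and product of the roots $\mu_1\ge\mu_2$ are an invertible affine image of $x$. So $(\mu_1,\mu_2)$ has density proportional to $\gamma=\mu_1-\mu_2$ on $[\lambda_2,\lambda_1]\times[\lambda_3,\lambda_2]$. The uniform average of $\gamma$ over this rectangle is $\Delta/2$, whence $\mathbb E[1/\gamma]=2/\Delta$.

If two eigenvalues coincide, then $\gamma=\Delta(1-x)$, where $x$ has density $2(1-x)$ on $[0,1]$. The result is the same.

Therefore $\Pr[(7)]\le\delta/\pi+2\delta^2\le0.28t+1.5t^2$, which proves Theorem 1.

### Non-contextual models near the maximally mixed state

Two distinct rays in $\mathbb C^3$ have only one common orthogonal ray, so $G$ contains no 4-cycle. We call such graphs *square-free*. We use one external result [13]: for $n=4,\dots,11$, a square-free graph on $n$ vertices has at most $4,6,7,9,11,13,16,18$ edges, respectively.

Let $P(G)$ be the convex hull of the valuations. It lies in the affine space $A(G)$ of vectors that sum to one on every triangle. The maximally mixed state gives $u=(1/3,\dots,1/3)$. A *decomposition* of $p$ is a random valuation with mean $p$.

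Let $K^+$ be the graph of rays 1–10 in (2). We need two graphs with eleven vertices, each with a distinguished vertex $v$ whose only neighbours are $a$ and $b$:

- $G_1$ is $K^+$ together with $v$, where $(a,b)=(2,8)$.
- $G_2$ is $K$ together with a vertex $x$ adjacent to 5 and 9, and with $v$, where $(a,b)=(x,3)$.

Write $w=p_5+p_6+p_9-1$ and $w'=p_a+p_b+p_v-1$.

**Proposition.** *Let $G$ be the graph of at most eleven rays. In a neighbourhood of $u$ in $A(G)$, the polytope $P(G)$ is defined by one of the following.*

- *Type 0: no inequality.*
- *Type 1: the single inequality $w\le0$, for a copy of $K$ in $G$.*
- *Type 2: the inequalities $w\le0$ and $w+w'\le0$, where $G$ is $G_1$ or $G_2$.*

The proof is by induction on the number of vertices, starting from the empty graph. Call a nonempty vertex set $D$ *removable* if, near $u$, a vector of $A(G)$ lies in $P(G)$ whenever its restriction lies in $P(G-D)$. The converse always holds, so $G$ then inherits type 0 or 1 from $G-D$.

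By induction $u\in P(G-D)$, and near $u$ this polytope is a cone with apex $u$. Its points close to $u$ can therefore be written as $(1-\eta)u+\eta p'$ with $p'\in P(G-D)$ and $\eta$ small. They thus have decompositions close to any chosen decomposition of $u$. This gives three rules.

**Rule 1.** *A vertex $v$ in no triangle is removable if some decomposition of $u$ in $G-v$ avoids all neighbours of $v$ with probability greater than $1/3$.*

Indeed, there is then room to add $v$ with probability $p_v$. The rule applies if $v$ has degree at most one. It also applies if its neighbours share a colour in a proper 3-colouring of $G-v$, because the three colour classes decompose $u$.

**Rule 2.** *A vertex of degree two in a triangle is removable.*

Add it exactly when both of its neighbours are absent.

**Rule 3.** *Let $D$ consist of two triangles $\{z,a,b\}$ and $\{z,c,d\}$, where $z$ has degree four and $a,b,c,d$ have degree three. Let $a',b',c',d'$ be their neighbours outside $D$. Then $D$ is removable if $G-D$ has a proper 3-colouring that gives different colours to $a',b'$ and different colours to $c',d'$.*

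Take a decomposition close to this colouring. Include $z$ on the rare event that $a',b'$ or $c',d'$ are both present. Otherwise include it independently, with the probability that gives the marginal $p_z$.

When $z$ is absent, $b'$ forces $a$, $a'$ forces $b$, or the choice is free. Each of these three cases has probability close to $2/9$. Dividing the free case suitably gives the marginals $p_a$ and $p_b$. The pair $c,d$ is treated in the same way.

**Lemma.** *Let $a,b$ be non-adjacent vertices of a square-free graph with at most ten vertices. If no valuation contains both, the graph contains $K-9$ with $\{a,b\}=\{5,6\}$.*

*Proof.* Consider the triangles containing neither $a$ nor $b$. Call a vertex of such a triangle *open* if it is adjacent to neither $a$ nor $b$. We need an independent set of open vertices that meets all these triangles.

A *fan* is a family of one or more triangles with a common vertex. Square-freeness implies that a fan has no further internal edges, and that an outside vertex has at most one neighbour in it. So at most two vertices of a fan are not open.

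Call a triangle *forced* if it has only one open vertex. Two disjoint forced triangles whose open vertices are adjacent give the required copy of $K-9$. Suppose there is no such pair.

A closed chain of two, three or four triangles contains a square, and a longer one needs ten vertices. Only eight vertices are available, so there are three cases.

1. *The triangles form one fan.* Take the common vertex if it is open. Otherwise take one open vertex from each triangle.

2. *They form a fan and one disjoint triangle $T$.* At most one triangle of the fan is forced. By our supposition, $T$ has an open vertex not adjacent to the open vertex of that forced triangle, if there is one. Choose it. Every triangle of the fan still has an available vertex, and we proceed as in case 1.

3. *They form a chain $T_1$, $\{z_1,z_2,m\}$, $T_2$ with $z_i\in T_i$.* There are no further edges among these seven vertices. If neither $z_i$ is open, take $m$ and an open vertex of each $T_i$. If $z_1$ is open, take it with an open vertex of $T_2-z_2$, and likewise with the indices exchanged. This fails only if $T_1$ and $T_2$ are both forced with open vertices $z_1,z_2$, which we excluded. ∎

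### Graphs with a vertex of degree at most two

By Rules 1 and 2, we need only consider a non-removable vertex $v$ of degree two whose neighbours $a,b$ are non-adjacent. In any decomposition in $G-v$, both neighbours are absent with probability $1-p_a-p_b+\Pr[a,b\text{ present}]$. Hence $p\in P(G)$ exactly when its restriction has a decomposition with

$$\Pr[a,b\text{ present}]\ge w'. \tag{8}$$

By Rule 1, no valuation that occurs in a decomposition of $u$ contains both $a$ and $b$.

If $G-v$ has type 0, every valuation occurs in such a decomposition. The Lemma gives a copy of $K$ with $v=9$, and (8) becomes $w\le0$. So $G$ has type 1.

Suppose that $G-v$ has type 1. The valuations that occur are then those containing exactly one of 5, 6, 9. In $K$ these are

$$158,\ 345,\ 358,\ 167,\ 246,\ 267, \tag{9}$$

together with 9 joined to any pair in $\{1,2,3\}\times\{4,7,8\}$ other than $14$. We call all fourteen the *listed* valuations.

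The copy of $K$ is induced, because it already has thirteen edges. Its pairs without a common neighbour are

$$14,\ 25,\ 57,\ 36,\ 68,\ 59,\ 69,\ 28,\ 37,\ 19,\ 49. \tag{10}$$

Only the last four are non-adjacent, and each of them lies in a listed valuation. So $G-v\ne K$, and $G-v$ consists of $K$ and one more vertex $x$. Any two neighbours of $x$ form a pair in (10).

If $x$ has at least three neighbours, they are exactly 1, 4, 9, and $G-v=K^+$. The only non-adjacent pairs of $K^+$ without a common neighbour are $28$ and $37$. These are related by a symmetry, so $G=G_1$.

If $x$ has at most two neighbours, every valuation of $K$ extends to $K+x$. Hence $\{a,b\}=\{x,q\}$, where $q$ is not adjacent to $x$, and the neighbours of $x$ must meet every listed valuation containing $q$. The symmetries $(1\,4)(2\,7)(3\,8)$ and $(2\,3)(7\,8)(5\,6)$ of $K$ leave four cases:

| $q$ | Listed valuations containing $q$, with $q$ deleted | Sets of size at most two meeting all of them |
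|---|---|---|
| 1 | 58, 67, 79, 89 | 78 |
| 3 | 45, 58, 49, 79, 89 | 59 |
| 5 | 18, 34, 38 | 13, 38, 48 |
| 9 | 17, 24, 38 and others | none |

In the last column only $59$ belongs to (10). Thus $G=G_2$.

In both graphs, a valuation containing $a$ and $b$ contains none of 5, 6, 9. Hence $\Pr[a,b\text{ present}]\le-w$. Equality can be reached near $u$. Give weight $-w$ to the valuation $\{2,8,10\}$ in $G_1-v$, or to $\{x,3,4\}$ in $G_2-v$. The normalized remainder is close to $u$ and has $w=0$, so it lies in $P(G-v)$. Condition (8) is therefore $w+w'\le0$, and $G$ has type 2.

### Graphs of minimum degree at least three

Let a vertex $z$ lie in $\tau$ triangles. Paths of length two from $z$ have distinct endpoints, and exactly $2\tau$ of them end at neighbours of $z$. Thus

$$n\ge1+\sum_{y\sim z}\deg y-2\tau. \tag{11}$$

It follows that all degrees are three or four, and that every vertex of degree four lies in a triangle. Let $k$ be the number of vertices of degree four. The edge bounds and parity leave $n=10$ with $k=0$ or $2$, and $n=11$ with $k=1$ or $3$.

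To exclude some graphs we use the following identity. If $\{i,j,l\}$ is an orthonormal basis, $f\perp i$ and $g\perp j$, then

$$\langle f|g\rangle=\langle f|l\rangle\langle l|g\rangle. \tag{12}$$

**Case A: $k=0$.** The triangles are disjoint and $n=10$, so some vertex $v$ lies in no triangle. The six vertices at distance two from $v$ induce a hexagon or two triangles.

For a hexagon, give the neighbours of $v$ one colour and the hexagon the other two. Rule 1 applies.

For two triangles, each neighbour $m_i$ of $v$ is adjacent to one vertex $a_i$ of the first and one vertex $b_i$ of the second. Give weight $1/6$ to each of the valuations $\{a_i,b_i\}$ and $\{a_i,b_i,m_j,m_l\}$, where $\{i,j,l\}=\{1,2,3\}$. This decomposes $u$ and avoids all the $m_i$ with probability $1/2$. Rule 1 applies again.

**Case B: some vertex $z$ of degree four lies in exactly one triangle $\{z,a,b\}$.** Let $c,d$ be its other neighbours. By (11), $n=11$ and $a,b,c,d$ all have degree three. Their remaining neighbours $a';\,b';\,c_1,c_2;\,d_1,d_2$ induce a six-vertex graph $Q$ of minimum degree at least two.

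Square-freeness implies that $a'$ and $b'$ are non-adjacent, and that neither $c_1,c_2$ nor $d_1,d_2$ have a common neighbour in $Q$. The graph $Q$ is square-free and has six or seven edges, which leaves three possibilities.

*B1: $Q$ is a hexagon.* The pairs $c_1,c_2$ and $d_1,d_2$ are at odd distance, so $a'$ and $b'$ are opposite. The vertex $a'$ lies in no triangle. Its neighbours together with $b'$ form an independent set, and the other six vertices of $G-a'$ induce a tree. So Rule 1 removes $a'$.

*B2: $Q$ contains two disjoint triangles.* After relabelling, these are $\{a',c_1,d_1\}$ and $\{b',c_2,d_2\}$. Repeated use of (12) gives

$$\langle c|d\rangle=\langle c|a'\rangle\langle a'|d\rangle=\kappa\,\langle c|b\rangle\langle b|d\rangle,\qquad\kappa=|\langle a'|b\rangle|^2 .$$

Likewise $\langle c|d\rangle=\kappa'\langle c|a\rangle\langle a|d\rangle$ with $\kappa'=|\langle b'|a\rangle|^2$. Since $\langle c|d\rangle\ne0$, expanding it in the basis $\{z,a,b\}$ gives $1=1/\kappa+1/\kappa'$. This is impossible because $\kappa,\kappa'\le1$.

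*B3: $Q$ is a triangle $\{m,f,g\}$ sharing the edge $fg$ with a pentagon $f,f',o,g',g$.* The pairs without a common neighbour in $Q$ are $mo$, $ff'$, $gg'$, $of'$ and $og'$. Up to relabelling, the constraints force $\{c_1,c_2\}=\{f,f'\}$, $\{d_1,d_2\}=\{g,g'\}$, $a'=m$ and $b'=o$. By (12),

$$\langle z|o\rangle=\langle z|f\rangle\langle f|o\rangle=\langle z|g\rangle\langle g|o\rangle,\qquad\langle m|o\rangle=\langle m|z\rangle\langle z|o\rangle .$$

Expanding in the basis $\{m,f,g\}$ gives $\langle z|o\rangle=(2+|\langle z|m\rangle|^2)\langle z|o\rangle$. This contradicts $\langle z|o\rangle\ne0$.

**Case C: $k>0$ and every vertex of degree four lies in two triangles.** Call these vertices *centres*. Every edge at a centre lies in a triangle, and every other vertex lies in at most one triangle.

*C1: some centre has no adjacent centre.* Let $D$ be the union of its two triangles, and use the notation of Rule 3. Add the edges $a'b'$ and $c'd'$ to $G-D$.

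For $k=1$ the result is a cubic graph on six vertices. For $k=2$ it is a wheel with four spokes. Both are 3-colourable, so Rule 3 applies. For $k=3$ the other two centres would need seven vertices outside $D$, which is impossible.

*C2: $k=2$ and the centres are adjacent.* Label their triangles $\{1,2,3\}$, $\{1,4,10\}$ and $\{4,7,8\}$. Each of $2,3,7,8,10$ needs one more neighbour, and square-freeness forces it to be among the three remaining vertices. Each remaining vertex has at most one neighbour in $\{2,3,10\}$ and at most one in $\{7,8,10\}$.

So one of them, labelled 9, is adjacent to 10 and to none of $2,3,7,8$. The other two can be labelled $5\sim2,7$ and $6\sim3,8$. Vertex 9 must be adjacent to both of them, and $G=K^+$.

This graph has type 1. For $p$ near $u$, use the following weights, all close to $1/6$:

| $\{10,2,7,6\}$ | $\{10,3,8,5\}$ | $\{1,7\}$ | $\{4,2\}$ | $\{1,8\}$ | $\{4,3\}$ |
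|---|---|---|---|---|---|
| $\frac16$ | $p_{10}-\frac16$ | $p_7-\frac16$ | $p_2-\frac16$ | $p_8-p_{10}+\frac16$ | $p_3-p_{10}+\frac16$ |

Add 6 to part of the third and fourth valuations, and 5 to part of the last two, to obtain $p_6$ and $p_5$. Vertex 9 can then be added with any probability up to $1-p_5-p_6$.

*C3: the three centres form a triangle $\{z_1,z_2,z_3\}$.* Each $z_i$ lies in one further triangle. The six outer vertices of these triangles need neighbours among the two remaining vertices $h,h'$. Hence $h$ and $h'$ are adjacent to different outer vertices of each of the three triangles.

By (12), $\langle h|h'\rangle=\langle h|z_i\rangle\langle z_i|h'\rangle$ for each $i$. Summing over $i$ gives $\langle h|h'\rangle=0$. Then $h$ would have degree four, a contradiction.

*C4: the three centres form an induced path.* Their triangles are $\{r,r',z_1\}$, $\{z_1,m_1,z_2\}$, $\{z_2,m_2,z_3\}$ and $\{z_3,y,y'\}$. Let $e,e'$ be the remaining vertices.

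Each of $e,e'$ has at most one neighbour in each of $\{r,r',m_1\}$, $\{m_1,m_2\}$ and $\{m_2,y,y'\}$. So each has at most two neighbours in the chain, and $e\sim e'$. The third neighbours of $m_1$ and $m_2$ cannot lie in the chain. Up to relabelling, this forces $e\sim m_2,r$, then $e'\sim m_1,y$, and finally $r'\sim y'$.

The six valuations

$$\{z_2,r',y\},\quad\{z_1,z_3\},\quad\{m_1,z_3,r'\},$$
$$\{z_2,r,y',e'\},\quad\{z_1,m_2,y',e'\},\quad\{m_1,m_2,r,y\}$$

cover each vertex of $G-e$ twice, so with equal weights they decompose $u$. The first three avoid all neighbours of $e$, and Rule 1 removes $e$.

This completes the proof of the Proposition.

### From graphs to coverage

There are finitely many graphs on at most eleven vertices, and $|p_i-1/3|\le\|\rho-\mathbb 1/3\|_2$. The Proposition therefore describes the non-contextual states throughout a ball whose radius is independent of the rays.

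Type 0 has coverage zero. Type 1 has coverage $1/2$, since its operator $W$ is traceless and has eigenvalues $\pm|\langle5|6\rangle|\ne0$. Type 1 needs at least nine rays, and with exactly nine it forces $G=K$. It is realized by the first nine or ten rays of (2). This proves the claims for $n\le10$.

In type 2 the contextual states near $\mathbb 1/3$ form a union of two half-spaces. If the two traceless operators meet at the Hilbert–Schmidt angle $\theta$, the coverage is $1/2+\theta/2\pi$.

For $G_2$, complete $|3\rangle,|v\rangle$ to an orthonormal basis with $|y\rangle$. The two operators are $\Pi_6-\Pi_x$ and $\Pi_6-\Pi_y$. By (12), $\langle6|x\rangle=\langle6|y\rangle\langle y|x\rangle$, so their inner product is

$$\big(1-|\langle6|y\rangle|^2\big)\big(1+|\langle x|y\rangle|^2\big)\ge0 .$$

The coverage is at most $3/4$.

For $G_1$, take rays 1, 4, 10 as coordinate axes. Choose their phases so that $|2\rangle\propto(0,1,t)$ and $|7\rangle\propto(1,0,t')$ with $t,t'>0$. Orthogonality then gives $|5\rangle\propto(t',t,-1)$ and $|6\rangle\propto(t,t',tt')$. A ray orthogonal to 5, 6 and 10 exists only if $t=t'$. So every realization is unitarily equivalent to rays 1–11 of (2), and the two operators are $W$ and $W+U$.

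Put $\sigma=t^2+t^{-2}\ge2$. Then

$$\operatorname{tr}W^2=2|\langle5|6\rangle|^2=\frac2{2\sigma+5},\qquad\operatorname{tr}U^2=2|\langle2|8\rangle|^2=\frac2{\sigma+2}.$$

Exchanging the first two coordinates fixes $W$ and swaps $U$ with $V$. Multiplying (5) by $W$ and taking the trace therefore gives

$$\operatorname{tr}WU=-\frac1{\sigma+1}+\frac3{2(\sigma+1)(2\sigma+5)} .$$

It follows that

$$\operatorname{tr}W(W+U)=-\frac3{2(\sigma+1)(2\sigma+5)},\qquad\operatorname{tr}(W+U)^2=\frac\sigma{(\sigma+1)(\sigma+2)} .$$

Thus $\theta$ is obtuse, and

$$\cos^2\theta=\frac{9(\sigma+2)}{8\sigma(\sigma+1)(2\sigma+5)}\le\frac1{12},$$

with equality at $t=1$. This gives the stated value of $C_{11}$.

Finally, averaging Theorem 1 over a ball and letting $t\to0$ gives $C_{12}=1$. Adding rays cannot reduce the coverage, so the proof of Theorem 2 is complete.

## References

[1] S. Kochen and E. P. Specker, J. Math. Mech. **17**, 59 (1967).

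[2] A. A. Klyachko, M. A. Can, S. Binicioğlu and A. S. Shumovsky, Phys. Rev. Lett. **101**, 020403 (2008).

[3] S. Yu and C. H. Oh, Phys. Rev. Lett. **108**, 030402 (2012).

[4] A. Cabello, M. Kleinmann and C. Budroni, Phys. Rev. Lett. **114**, 250402 (2015).

[5] A. Cabello, M. Kleinmann and J. R. Portillo, *Quantum state-independent contextuality requires 13 rays*, arXiv:1606.01848.

[6] P. Kurzyński and D. Kaszlikowski, *Practically state-independent test of contextuality with 9 observables*, arXiv:1207.1212.

[7] Z.-P. Xu, H.-Y. Su and J.-L. Chen, *Quantum contextuality of a qutrit state*, arXiv:1504.06942.

[8] J. Thompson, R. Pisarczyk, P. Kurzyński and D. Kaszlikowski, *An experimental proposal for revealing contextuality in almost all qutrit states*, arXiv:1301.3496.

[9] A. Fine, Phys. Rev. Lett. **48**, 291 (1982).

[10] Z.-P. Xu, D. Saha, K. Bharti and A. Cabello, *Certifying sets of quantum observables with any full-rank state*, arXiv:2309.05735.

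[11] A. Cabello, J. R. Portillo, A. Solís and K. Svozil, *Minimal true-implies-false and true-implies-true sets of propositions in noncontextual hidden-variable theories*, arXiv:1805.00796.

[12] R. Ramanathan and P. Horodecki, Phys. Rev. Lett. **112**, 040404 (2014).

[13] C. R. J. Clapham, A. Flockhart and J. Sheehan, *Graphs without four-cycles*, J. Graph Theory **13**, 29 (1989).
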